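# Translocation of folded heteropolymers with memory across nanopores

Claude

*Autonomous unpublished manuscript*

## Abstract

The driven passage of a folded polymer with a random sequence through a nanopore is analyzed in a lattice model where every monomer moves, so that conformational entropy and memory are retained. The long-chain limit is derived without closure approximations. For a coil of $N$ monomers and size $N^\nu$, we obtain the translocation exponent for every fold position and pore mobility, and the exact amplitude when chain friction dominates. This amplitude is not set by the mean free-energy gain per step, $\langle Q\rangle$. The tension at the pore locks to a threshold, and at fixed pore mobility the effective drive is $-2\ln\langle e^{-Q/2}\rangle$. The critical interaction parameter at which folded and linear chains are equally fast vanishes as a power of $N$. Folding preserves the translocation exponent of uncorrelated sequences, but it can increase the exponent of mirror-symmetric ones.

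## I. Introduction

Solid-state nanopores can admit two strands at once, and a molecule captured away from its ends crosses the membrane as a hairpin [1,2]. Kotsev and Kolomeisky [3] described this process as a biased random walk of one coordinate, with the rates of the folded segment multiplied by an interaction parameter $B$. They found that the folded chain is faster above a critical value $B^*$, which tends to a positive constant for long chains. They also found that the translocation time $\tau$ is proportional to the length $N$ with or without a fold. Entropy, memory, sequence dependence and hydrodynamics were left as open problems.

Memory is now usually described by tension propagation [4–7]. For a uniform chain of size $N^\nu$ this theory gives $\tau\sim N^{1+\nu}$, the law proposed by Kantor and Kardar [8], with an amplitude that depends on the initial conformation [9,10]. Ghosh *et al.* [11] extended it to a uniform folded chain pulled by its fold. These treatments assume a form for the moving part of the chain. Simulations of periodic heteropolymers show the same scaling as for uniform chains [12].

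Random sequences have been treated in a different way. Kafri, Lubensky and Nelson [13] showed that they produce the traps and sublinear motion of a random walk in a random environment [14]. Johner and Joanny [15] analyzed the slowing of randomly charged chains. The reduction to one coordinate requires the chain outside the pore to relax quickly [13], which fails for long chains. To our knowledge, random traps and tension propagation have not been solved together, even for an unfolded molecule.

Here we solve this combined problem for linear and folded chains. The result does not follow from either earlier description, because the tension creates traps that in turn fix the tension. Section II defines the model, Sec. III states and discusses the results, and Sec. IV summarizes them. The proofs are in the Appendices.

## II. Our Model

The polymer has $N$ bonds and lives on $\mathbb Z^d$, $d\ge1$. Each component of a bond is $0$ or $\pm1$, and monomers may overlap. The pore is the origin. The *cis* chamber consists of the sites with all coordinates $\ge0$, and the *trans* chamber of those with all coordinates $\le0$. For $d=3$ these are two funnels with impenetrable walls, joined at their tips.

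The fold divides the chain into arms of $AN$ and $M=(1-A)N$ bonds, with $0\le A\le1/2$. As in Ref. [3], the fold does not slide. The one or two monomers at contour distance $x$ from the fold form *level* $x$. When the translocation coordinate equals $k\in\{0,\dots,M\}$, level $k$ is at the origin, higher levels are in the cis chamber, and lower levels are in the trans chamber.

Every monomer outside level $k$ is moved, at rate 2, to a position chosen uniformly among those allowed by its bonds and its chamber. A step between $k-1$ and $k$ is possible when both of these levels are at the origin, and it displaces no monomer. The forward and backward rates are

$$u_k=D_ke^{\theta Q_k},\qquad w_k=D_ke^{(\theta-1)Q_k},\qquad 0\le\theta\le1. \tag{1}$$

Here $Q_k$ is the free energy, in units of $k_BT$, gained by transferring level $k$. It is the sum of the gains $q$ of the monomers in that level. The pore mobility $D_k$ equals $BD$ on the folded segment and $D$ on the linear one. The dynamics satisfies detailed balance with weights $\exp(Q_1+\dots+Q_k)$. It starts at $k=0$, and $\tau$ is the first time at which $k=M$. The coordinate $k(t)$ alone is not Markovian.

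The levels are divided into a fixed number of *sections* with lengths proportional to $N$, and $AN$ is one of the dividing points. Usually the sections are just the folded and linear segments. Within a section the $Q_k$ are independent copies of a bounded variable $Q$ with $\langle Q\rangle>0$. Different sections need not be independent.

Let $z^a_x$ be a coordinate of a monomer at level $x$, where $a$ labels both the arm and the Cartesian direction. We assume that, uniformly in $x$,

$$z^a_x(0)=L\,[\rho_a(x/N)+o(1)],\qquad L=N^\nu,\qquad \tfrac12\le\nu<1, \tag{2}$$

with continuous functions $\rho_a\ge0$ that do not all vanish. For an equilibrated chain, $\nu=1/2$ and the $\rho_a$ are independent Brownian meanders [16]. Our limits then hold in distribution, by Skorokhod's representation. Larger $\nu$ describes a swollen initial coil.

To include very slow pores, we write the mobility of a section as

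$$D_k=L^{-\kappa+o(1)},\qquad\kappa\ge0, \tag{3}$$

with $D_k$ bounded. Fixed $B$ and $D$ correspond to $\kappa=0$.

## III. Results and Discussion

For section $i$, define

$$\mu_0=\sup\{\mu\ge0:\langle e^{-\mu Q}\rangle\le1\},\qquad \alpha_i=\nu\kappa+\max(1,1/\mu_0). \tag{4}$$

Thus $\mu_0\in(0,\infty]$ is the usual trapping exponent [13,14]. All limits below are for $N\to\infty$, in probability over both the sequence and the thermal noise.

Our first result is the translocation exponent:

$$\boxed{\ \frac{\ln\tau}{\ln N}\to\alpha=\max\Big(1+\nu,\ \max_i\alpha_i\Big).\ } \tag{5}$$

Our second result is the amplitude. If $\alpha_i<1+\nu$ in every section, then

$$\boxed{\ \frac{\tau}{N^{1+\nu}}\to\int_0^{1-A}\Phi(x)\,dx,\qquad \sum_a g\!\left(\frac{\rho_a(x)}{\Phi(x)}\right)=G.\ } \tag{6}$$

The sum has $2d$ terms on the folded segment and $d$ terms on the linear one. The function $g$ and the effective drive $G$ of the section containing $x$ are

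$$g(y)=-\ln\!\big(\sqrt{4-3y^2}-1\big),\qquad G=-(2-\kappa)\ln\big\langle e^{-Q/(2-\kappa)}\big\rangle. \tag{7}$$

The condition on $\alpha_i$ implies $\kappa<1$ and $1/(2-\kappa)<\mu_0$, so $G>0$. Since $g$ increases from $0$ to $\infty$ on $[0,1)$, Eq. (6) determines $\Phi$ uniquely. We set $\Phi=0$ where all $\rho_a$ vanish.

The following picture explains these formulas, although the proofs do not assume it. A flux $v$ draws the cis chain into a stem with extension $vL\rho_a$ per bond. Removing a level from the stem costs the free energy $\gamma=\sum_ag(vL\rho_a)$, which we call the *load*. Under this load, barriers of height $H$ occur with density $e^{-\mu H}$, where $\langle e^{\mu(\gamma-Q)}\rangle=1$.

The stem contains about $L$ monomers and relaxes in a time $L^2$. It can therefore be sustained only if the highest barrier among $L$ levels is crossed in about that time. This gives $L^{\kappa+1/\mu}\sim L^2$, or

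$$\mu=\mu_*\equiv\frac1{2-\kappa},\qquad\gamma=G. \tag{8}$$

At a smaller load the chain advances quickly and tightens the stem. At a larger load it stalls and the stem relaxes.

For a uniform chain $G=Q$, and Eq. (6) has the form expected from tension propagation [7,9,10]. For any nondegenerate disorder, Jensen's inequality gives $G<\langle Q\rangle$. Replacing the sequence by its average thus underestimates $\tau$ at leading order, even when the unloaded landscape has no barriers at all. For example, let a fraction $f$ of the monomers be neutral, and let the others gain $q_0$, which is proportional to the voltage. On a linear segment with $\kappa=0$,

$$G=-2\ln\!\big[f+(1-f)e^{-q_0/2}\big]<2\ln(1/f). \tag{9}$$

The mean drive grows without bound with the voltage, but the effective drive saturates.

Consider next the effect of the fold when all monomers are independent. On the folded segment $\langle e^{-\mu Q}\rangle=\langle e^{-\mu q}\rangle^2$. Both segments therefore have the same $\mu_0$, and at equal $\kappa$ the fold doubles $G$. Take an equilibrated coil with $\mu_0>2/3$, fixed $D$, and $B=N^{-\kappa/2}$. Let $\mathcal T(A,\kappa)$ be the average of the limit (6) over conformations, and let $\mathcal T_0$ be its value without a fold. At $\kappa=0$, the two-arm value of $\Phi$ is at most the sum of the one-arm values. Brownian scaling then gives

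$$\mathcal T(A,0)\le\big[A^{3/2}+(1-A)^{3/2}\big]\mathcal T_0<\mathcal T_0\qquad(A>0). \tag{10}$$

Long folded chains are thus faster, in this averaged sense, for every fixed $B>0$.

As $\kappa$ grows, $G$ cannot increase, by Hölder's inequality. Hence $\mathcal T(A,\kappa)$ is continuous and nondecreasing for $\kappa<\kappa_c=3-2\max(1,1/\mu_0)$. For $\kappa>\kappa_c$, Eq. (5) shows that the folded chain is slower by a power of $N$. The critical interaction is therefore

$$B^*=N^{-\kappa^*/2+o(1)},\qquad \kappa^*=\sup\{\kappa<\kappa_c:\mathcal T(A,\kappa)<\mathcal T_0\}>0. \tag{11}$$

In particular, $B^*=N^{-1/2+o(1)}$ for a uniform chain. The saturation of $B^*$ found in Ref. [3] does not survive when memory is included.

We can now decide whether folding changes the scaling. For independent monomers and fixed $B$ and $D$, Eq. (5) gives

$$\alpha=\max(1+\nu,\,1/\mu_0)\qquad\text{for every }A. \tag{12}$$

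The conclusion of Ref. [3] that folding preserves the exponent thus remains true, although the exponent itself is different. Traps control it only for $\mu_0<1/(1+\nu)$, whereas one-coordinate models place this transition at $\mu_0=1$.

The conclusion fails for correlated sequences. Let the first half of the chain be random, and let the second half be its mirror image. Unfolded, this chain consists of two sections and obeys Eq. (12). Folded at its center it has $Q=2q$, because every barrier arrives together with its copy. With $\mu_0$ still referring to one monomer,

$$\alpha=\max(1+\nu,\,2/\mu_0). \tag{13}$$

Folding raises the exponent whenever $\mu_0<2/(1+\nu)$. For instance, let $q=\ln3$ with probability $3/4$ and $q=-\ln3$ otherwise, so that $\mu_0=1$. The equilibrated chain crosses in a time of order $N^{3/2}$ when unfolded, but needs $N^{2+o(1)}$ when folded, even for $B=1$.

## IV. Summary and Conclusions

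We have determined the long-chain translocation time of a folded polymer in a model that includes conformational entropy on both sides of the pore, memory, and sequence disorder. When chain friction dominates, the time is set by the initial conformation and by an exponential average of the driving energy. The critical interaction vanishes as a power of the length. Whether folding changes the exponent depends on the correlations between the two arms.

The model omits hydrodynamics and sliding of the strands, and excluded volume can enter only through the initial conformation. For $d>1$ the proof uses the funnel geometry. We have not obtained the amplitude when some $\alpha_i\ge1+\nu$, or a rate of convergence. Equation (8) balances powers of $L$, so the limit may be approached slowly, and we do not attempt to fit the DNA exponent of Ref. [1]. Polyampholytes and unfolded proteins, whose charges vary strongly along the chain, are more natural systems for testing the effects of disorder.

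## Appendix A: Comparison with short windows

Put $\lambda=\ln N$, $b=\lceil\lambda^2\rceil$ and $\ell=\lceil\lambda^8\rceil$. Positive constants $c,C$ are independent of $N$ and may change between formulas. A probability is *negligible* if it is smaller than every power of $1/N$. All times considered are at most $N^C$. In the Appendices, $D$ denotes the local mobility, or the smaller of the two mobilities at a section boundary.

A *window* centered at $n$ is a copy of the model containing only the levels from $\max(0,n-\ell)$ to $n+\ell$, with three modifications:

- Its lowest level is frozen, with all coordinates equal to $-h'$.
- In the arms that reach level $n+\ell$, that level is frozen at coordinates $h_a$.
- Its coordinate $k$ is restricted to an interval $I\subset[n-b,n+2b]\cap[0,M]$.

We require $0\le h_a,h'\le(1-c)\ell$, and we take $h'=0$ if the window contains level $0$ or the end of an arm. The load and the barrier of the window are

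$$\gamma=\sum_a\big[g(h_a/\ell)-g(h'/\ell)\big],\qquad H=\max_{i\le j\in I}\sum_{i<k\le j}(\gamma-Q_k).$$

Only components with a frozen upper end contribute to $\gamma$.

**Equilibrium.** Let $Z(m,h)$ count the nonnegative paths from $0$ to $h$ with $m$ steps $0,\pm1$. An unconstrained path with these endpoints becomes nonnegative when its steps are cyclically shifted to begin at its minimum. The wall therefore costs at most a factor $m$, and Stirling's formula gives

$$\ln Z(m,h)=mS(h/m)+O(\ln(m+2)),\qquad S(y)=\inf_T\,[\ln(1+2\cosh T)-Ty]. \tag{A1}$$

With a free end the count lies between $Z(m,0)$ and $3^m$.

The derivative of $mS(h/m)$ with respect to $m$ is $\ln(1+2\cosh T)$, where $h/m=2\sinh T/(1+2\cosh T)$. Eliminating $T$ gives $\ln3+g(h/m)$. A forward step shortens each cis strand by one bond and lengthens the corresponding trans strand. Since $b^2\ll\ell$, the equilibrium distribution $\pi$ of $k$ satisfies

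$$\ln(\pi_j/\pi_i)=\sum_{i<k\le j}(Q_k-\gamma)+O(\ln\ell). \tag{A2}$$

Let $\Omega_k$ be the set of conformations with levels $k-1$ and $k$ at the origin. By (A1), it has conditional probability at least $\ell^{-C}$ given either of these two values of the coordinate.

**Ordering.** Say that $(z,k)$ lies above $(\tilde z,\tilde k)$ if $z\ge\tilde z$ componentwise and $k\le\tilde k$. Run both systems with the same clocks and random numbers. A monomer update draws each coordinate uniformly from an integer interval. The endpoints of this interval are nondecreasing in the neighboring coordinates and nonincreasing in $k$, so the update preserves the order.

If $k=\tilde k$ and the upper conformation permits a forward step, so does the lower one. If the lower conformation permits a backward step, so does the upper one. Hence a window started above the chain stays above it as long as its frozen levels do and the chain has $k\ge\min I$. A window started below the chain stays below it as long as its frozen levels do, until the window reaches $\max I$.

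**Relaxation.** First hold $k$ fixed. The drift of a coordinate is

$$\Delta z_x=z_{x+1}+z_{x-1}-2z_x$$

plus a wall term. At a free end, the missing neighbor is replaced by the existing one. The wall term is $+1$ in the cis chamber and $-1$ in the trans chamber if both neighboring coordinates vanish, and is zero otherwise. In either chamber it is a nonincreasing function of $z$.

The mean difference between two ordered copies is therefore a subsolution of the heat equation. Each strand has length at most $2\ell$ and at least one fixed end, so this difference decays at a rate at least $c\ell^{-2}$. The spectral gap at fixed $k$ is then at least $c\ell^{-2}$. This is the coupling argument used by Wilson [17].

We release $k$ by a standard decomposition of the variance [18]. Let $\mathcal E$ be the Dirichlet form of the window, and let $\bar F_k$ be the conditional mean of a function $F$ given $k$. The squared difference between $\bar F_k$ and the mean of $F(k,\cdot)$ over $\Omega_k$ is at most $\ell^C$ times the conditional variance. The same holds for $k-1$. These variances are controlled by the gap at fixed $k$, and the difference between the two means over $\Omega_k$ is controlled by the pore term of $\mathcal E$. Thus

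$$\min(\pi_{k-1},\pi_k)\,(\bar F_k-\bar F_{k-1})^2\le\ell^CD^{-1}\mathcal E(F).$$

For $i<k$, Eq. (A2) gives $\pi_i\le\ell^Ce^H\min(\pi_{k-1},\pi_k)$. Apply the Cauchy–Schwarz inequality to the increments in $\sum_{i<j}\pi_i\pi_j(\bar F_j-\bar F_i)^2$, and add the mean conditional variance. This yields $\operatorname{Var}F\le\ell^CD^{-1}e^H\mathcal E(F)$.

Every state has equilibrium probability at least $e^{-C\ell}$. From any initial state, the window therefore reaches equilibrium, up to negligible total variation distance, in a time

$$t_{\rm rel}\le\ell^CD^{-1}e^H. \tag{A3}$$

At fixed $k$, a time $C\ell^3$ suffices.

## Appendix B: Tension near the pore

Fix positive constants $\eta,\delta,\epsilon$, and put $s_0=\lambda L^2$. Outside an event of negligible probability, the following statements hold simultaneously for all components, all $n$ for which the indicated monomers exist, and all $t\le CNL$.

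**(B1)** Suppose that $0\le v\le C/L$, $t\ge s_0$, and $k(t-s)\ge n-b-vs$ for $0\le s\le s_0$. Then

$$z^a_{n+\ell}(t)\le\ell\,[vL\rho_a(n/N)+o(1)].$$

**(B2)** Suppose that $c/L\le v\le C/L$, $0\le r\le CL^{1-\delta}$, and $n$ is at least $\eta N$ from both ends of the arm. If $k(t-s)\le n-\min\{(vs-r)_+,\eta N\}$ for $0\le s\le t$, then

$$z^a_{n+\ell}(t)\ge\ell\,[vL\rho_a(n/N)-o(1)].$$

**(B3)** In an arm containing level $n$, we have $z^a_{n-\ell}(t)\ge-\epsilon\ell$ until $k$ first reaches $n$.

Statement (B3) holds for all $t\le N^C$. So does (B1) if $\nu>1/2$ and Eq. (2) holds with $\rho\equiv0$.

**Trans side.** To prove (B3), compare the chain with its levels $0,\dots,n$ equilibrated at fixed $k=n$. This stationary system starts below the chain and stays below it until $k=n$. By (A1), its constraints have probability at least $N^{-C}$ for a free walk. Hoeffding's inequality then bounds the probability of $z_{n-\ell}<-\epsilon\ell$ by $N^Ce^{-c\ell}$. This remains negligible after summing over $n$ and over polynomially many updates.

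**Noise.** Consider one component of an arm of length $m$. For $x\ge1$ write

$$dz_x=(\Delta z_x+\psi_x)\,dt+d\mathcal M_x.$$

The term $\psi_x$ accounts for the walls and the pore. It is nonnegative for $x>k$ and zero wherever $z_x\ge2$. The martingales $\mathcal M_x$ are orthogonal, with jumps at most 2 and predictable variation at most $8\,dt$.

Let $\xi$ solve $d\xi=\Delta\xi\,dt+d\mathcal M$, with $\xi_0=0$ and zero initial data. The modes of $\Delta$ are $\sin\omega x$, with $\omega=(j-\frac12)\pi/m$ and decay rates $2-2\cos\omega$. Expanding in these modes shows that $\xi_x(t)-\xi_{x'}(t')$ is the final value of a martingale with jumps at most 4 and predictable variation at most

$$V=\frac Cm\sum_\omega\min\{\omega^{-2},\,|x-x'|^2+|t-t'|\}\le C\min\{N,\,|x-x'|+|t-t'|^{1/2}\}.$$

Such a martingale exceeds $y$ in absolute value with probability at most $2\exp[-y^2/(2V+8y)]$ [19]. A union bound gives, except with negligible probability,

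$$|\xi_x(t)-\xi_{x'}(t')|\le C\lambda^2\big[1+|x-x'|^{1/2}+\min(|t-t'|,N^2)^{1/4}\big] \tag{B4}$$

at all integer times. The bound extends to all times because, with the same exception, no monomer is updated more than $\lambda^2$ times in a unit interval.

Fix a history satisfying (B4). Let $X_s$ be an independent walk with generator $\Delta$, started at $x=n+\ell$. The difference $z-\xi$ solves the heat equation with source $\psi$. For any stopping time $\sigma\le t$ of the walk, no later than its arrival at $0$,

$$z_x(t)=E\,z_{X_\sigma}(t-\sigma)+E\!\int_0^\sigma\!\psi_{X_s}(t-s)\,ds+E\,[\xi_x(t)-\xi_{X_\sigma}(t-\sigma)]. \tag{B5}$$

Here $E$ averages over the walk only. Except with negligible probability, $|X_s-x|\le\lambda^2(1+\sqrt s)$ for all $s\le t$. For $t\le CNL$ this distance is $o(N)$, so

$$z_{X_t}(0)=L[\rho_a(n/N)+o(1)]. \tag{B6}$$

If $\rho\equiv0$, Eq. (B6) holds for every $t$.

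**Survival probabilities.** Let $W_s$ be the unreflected walk started at $0$. Let $\zeta$ be the first time at which $Y_s=y+W_s+vs\le0$, where $y\ge1$. The process $e^{-\chi Y_s}$ is a martingale if $2(\cosh\chi-1)=v\chi$. The positive root satisfies $\chi\le v$, and $\chi/v\to1$ as $v\to0$.

Optional stopping bounds the probability of reaching height $R$ before $\zeta$ by $(y+1)(v+1/R)$, also when $v=0$. Since $Y^2$ has drift at least 2 before $\zeta$, optional stopping also bounds the mean exit time from $(0,R)$. Markov's inequality then gives

$$P(\zeta>s)\le(y+1)\Big(v+\frac1R\Big)\Big[1+\frac{(R+1)^2}{s}\Big]+\frac1s.$$

Taking $R=\sqrt s$, and then $R=\lambda^{1/4}L$, we obtain

$$P(\zeta>s)\le Cy\,(v+s^{-1/2}),\qquad P(\zeta>s_0)\le(y+1)[v+o(1/L)]. \tag{B7}$$

Both stopping times used below satisfy $P(\sigma>s)\le C\ell(L^{-1}+s^{-1/2})$, by (B7). The last term of (B5) is therefore at most

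$$C\lambda^3E\big[1+\min(\sigma,N^2)^{1/4}\big]\le C\lambda^3\Big[\sqrt\ell+\frac{\ell}{L}\min(t,N^2)^{1/4}\Big]=o(\ell)$$

in absolute value. This holds for $t\le CNL$, and for every $t\le N^C$ if $\nu>1/2$.

**Proof of (B1).** Stop the walk when it first meets a coordinate $z\le1$, or at time $t$. The source term in (B5) vanishes, and walks stopped before $t$ contribute at most a constant. A surviving walk must stay above $n-b-vs$ until time $s_0$. Reflection at the free end only lowers the probability of this event. Equations (B5)–(B7), with $y=\ell+b$, give (B1).

**Proof of (B2).** Stop the walk when it reaches the assumed upper bound on $k(t-s)$, or at time $t$. Then $\psi\ge0$ along the path and $z\ge0$ at its end. Reaching $n-\eta N$ or the free end has negligible probability. It remains to bound from below the probability of staying above $n-(vs-r)_+$.

This boundary is stationary until $s_1=r/v=o(L^2)$. Let $Y$ be the distance from it at that time, with $Y=0$ for absorbed walks. Optional stopping and (B7) give $EY=\ell$ and $EY^2\le\ell^2+C\ell\sqrt{s_1}$. The probability of never being absorbed is at least

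$$E(1-e^{-\chi Y})\ge\chi\ell-\tfrac12\chi^2EY^2=v\ell\,[1-o(1)].$$

Together with (B5) and (B6), this proves (B2).

## Appendix C: Upper bounds on the translocation time

We construct a schedule, depending on the sequence, that the chain does not fall behind. Assume first that all $\alpha_i<1+\nu$. Choose a continuous function $\varphi>\Phi$ on $[0,1-A]$, exceeding both one-sided values at section boundaries. Its integral can be arbitrarily close to that of $\Phi$.

Let $n_j=jb$ for $0\le j\le J$, where $J$ is the first index with $n_J+2b\ge M$. At each $n_j$ take two windows with $h'=0$ and $I=[n_j,\min(n_j+2b,M)]$:

- The *loaded* window has $h_a=\lceil\ell(\rho_a/\varphi+\epsilon)\rceil$, evaluated at $n_j/N$, and barrier $H_j$.
- The *relaxed* window has $h_a=\lceil\epsilon\ell\rceil$ and barrier $H_j'$.

For small $\epsilon$, compactness gives a constant $\bar\gamma<G$ for each section that bounds the loads of all windows with pore steps in that section. The relaxed loads tend to zero with $\epsilon$. With $C_1$ larger than the constant in (A3), define

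$$\Theta_j=\ell^{C_1}\min\{e^{H_j}/D,\ s_0+e^{H_j'}/D\},$$

$$T_0=s_0,\qquad T_{j+1}=T_j+bL\varphi(n_j/N)+\Theta_j\quad(j<J).$$

**The delays are small.** Since $\bar\gamma<G$, there is a $\mu\in(\mu_*,1)$ with $\langle e^{\mu(\bar\gamma-Q)}\rangle\le1$. Summing over the intervals in the definition of $H_j$ gives $\langle e^{\mu H_j}\rangle\le Cb^2$. Therefore

$$\big\langle\min(e^{H_j}/D,s_0)\big\rangle\le Cb^2D^{-\mu}s_0^{1-\mu}=L^{2-\mu(2-\kappa)+o(1)}\le L^{1-c}. \tag{C1}$$

Similarly, $\langle e^{\mu'H_j'}\rangle\le Cb^2$ for any $\mu'<\min(1,\mu_0)$, provided $\epsilon$ is small. Since $(\sum_je^{H_j'})^{\mu'}\le\sum_je^{\mu'H_j'}$, Markov's inequality gives, within each section,

$$\sum_je^{H_j'}/D\le N^{\nu\kappa+1/\mu'+o(1)} \tag{C2}$$

with probability tending to one. This exponent can be made arbitrarily close to $\alpha_i$.

Only a bounded number of the intervals $I$ cross section boundaries. Splitting each at the boundary, the same moment bounds give $e^H\le\ell^C$ for these windows with probability tending to one. Hence $\sum_j\Theta_j=o(NL)$, and

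$$T_J=NL\Big[\int_0^{1-A}\varphi\,dx+o(1)\Big]. \tag{C3}$$

**The chain keeps to the schedule.** Put $T_{J+1}=T_J+\ell^{C_2}/D$, with $C_2$ large. We show that $k(t)\ge n_j$ on $[T_j,T_{j+1}]$ for every $j\le J$. This is trivial for $j=0$.

For each $j<J$, select the window that attains the minimum in $\Theta_j$. Start it in its highest state, at time $T_j$ if it is loaded and at time $T_j+s_0$ if it is relaxed. By (A3), it has equilibrated by time $T_{j+1}$.

Its load is at most $\bar\gamma<G\le\langle Q\rangle$. Outside a negligible set of sequences, Hoeffding's inequality and (A2) give $\pi(k<n_{j+1})\le\ell^Ce^{-cb}$ for all $j<J$. Except with negligible probability, every selected window therefore keeps $k\ge n_{j+1}$ from $T_{j+1}$ until time $N^C$.

Suppose that the chain first violates the schedule at $t_*\in[T_{j+1},T_{j+2}]$, so that $k(t_*)<n_{j+1}$. Then $k\ge n_j$ throughout $[T_j,t_*]$. In a time $s_0$ the schedule advances by $O(\lambda L)=o(N)$ levels. The hypothesis of (B1) therefore holds on $[T_j,t_*]$ with

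$$n=n_j,\qquad v=\frac{1+o(1)}{L\varphi(n_j/N)}.$$

After $T_j+s_0$ it also holds with $v=0$. In either case, the frozen levels of the selected window lie above the chain. The whole window thus stays above the chain until $t_*$, which forces $k(t_*)\ge n_{j+1}$. This is a contradiction.

Finally, start window $J$ in its highest state at time $T_J$. It has no frozen upper level, so it stays above the chain until $T_{J+1}$. With probability tending to one it has $e^H\le\ell^C$, and hence $\pi_M\ge\ell^{-C}$. Repeated use of (A3) shows that it reaches $M$ before $T_{J+1}$. Thus $\tau\le T_{J+1}$, and (C3) proves the upper bound in Eq. (6).

**General exponents.** For arbitrary $\alpha_i$, repeat the construction with $L$ replaced by $N^{\nu'}$, where $\nu<\nu'<1$, keeping the mobilities unchanged. Equation (2) then holds with $\rho\equiv0$, so (B1) applies at all polynomial times. Take $\varphi=1$. The two windows coincide, and their load is below $\langle Q\rangle$ for small $\epsilon$. Only (C2) is needed to sum the delays. For every $\delta>0$, with probability tending to one,

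$$\tau\le CN^{1+\nu'}+N^{\max_i\alpha_i+\delta}.$$

This proves the upper bound in Eq. (5).

## Appendix D: Lower bounds on the translocation time

Call an interval $(p,n]$ a *trap* of depth $H$ at load $\gamma$ if $n-p\le b$ and $\sum_{p<k\le n}(\gamma-Q_k)\ge H$.

**Abundance of traps.** Let $H$ be proportional to $\lambda$. Suppose that $\Lambda(\mu)=\ln\langle e^{\mu(\gamma-Q)}\rangle>0$ for some $\mu>0$. By convexity, $\Lambda'(\mu)>0$. Take $\lceil H/\Lambda'(\mu)\rceil$ consecutive levels and tilt their distribution by $e^{\mu(\gamma-Q)}$. Under the tilted law, the central limit theorem puts their sum in $[H,H+C\sqrt H]$ with probability bounded away from zero. This is also true if $Q$ is constant. Undoing the tilt gives

$$P(\text{a trap starts at a given level})\ge e^{-\mu H-o(\lambda)}. \tag{D1}$$

**Crossing a trap.** Take a window centered at $n$, with $I=[p,n]$ and load at least $\gamma$. Start a clock when the chain first reaches $p-\ell^4$. Let $\mathcal C_t$ be the event that the chain reaches $n$ within a further time $t$, while remaining above the frozen levels of the window. Conditionally on the sequence and the past,

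$$P(\mathcal C_t)\le o(1)+\ell^CDt\,e^{-H}. \tag{D2}$$

To see this, start the window in its lowest conformation with $k=p$, and hold its coordinate fixed for a time $\ell^{7/2}$. It equilibrates at fixed $k$. Since the rates are bounded, the chain reaches $p$ during this time only with negligible probability.

Now release the window. On $\mathcal C_t$ it remains below the chain and must reach $n$ no later than the chain does. Up to a negligible error, its distribution at release is bounded by $1/\pi_p$ times equilibrium. The equilibrium flux into $n$ equals the flux out of $n$, which is at most $CD\pi_n$. The probability of reaching $n$ is therefore at most $CDt\,\pi_n/\pi_p+o(1)$, and (A2) gives (D2).

**The amplitude.** Assume that all $\alpha_i<1+\nu$. By Appendix C, only times $t\le CNL$ matter. Choose an interval $[x_1,x_2]$ in the interior of a section, and a constant $\varphi$ with $0<\varphi<\min_{[x_1,x_2]}\Phi$. Put $v=1/(L\varphi)$, and use windows with

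$$h_a=\big\lfloor\ell\,[\min(\rho_a(n/N)/\varphi,1)-\epsilon]_+\big\rfloor,\qquad h'=\lceil\epsilon\ell\rceil.$$

For small $\epsilon$, all their loads exceed a constant $\gamma>G$. Hence $\Lambda(\mu)>0$ for some $\mu<\mu_*$. Set

$$H=(2-\kappa)\ln L,\qquad\delta=\tfrac12(1-\mu/\mu_*),\qquad r=\lceil L^{1-\delta}\rceil.$$

For a small $\eta>0$, divide the levels up to $x_2N$ into blocks with endpoints $m_i=\lceil(x_1+\eta)N\rceil+ir$. Each block contains $cr/\ell^4$ independent trial positions for a trap. By (D1), each trial succeeds with probability at least $L^{-1+2\delta-o(1)}$. Except with negligible probability, every block therefore contains $b$ traps, separated from each other and from its endpoints by at least $2\ell^4$.

Let $t_0$ be the first arrival at $\lfloor x_1N\rfloor$, and put $t_i=t_0+ir/v$. We show by induction that $k\le m_i$ until time $t_i$. This holds for $i=0$.

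If it holds up to $i$ but fails for $i+1$, the chain crosses all $b$ traps in $(m_i,m_{i+1}]$ during $[t_i,t_{i+1}]$. Let $t$ be a time in this interval, no later than the first arrival at the end $n$ of one of these traps. The induction hypothesis gives

$$k(t-s)\le n-\min\{(vs-2r)_+,\eta N\},\qquad0\le s\le t.$$

By (B2) and (B3), the chain remains above the frozen levels of that trap's window. Thus $\mathcal C_{r/v}$ must occur at each of the $b$ successive traps. By (D2), each of these events has conditional probability at most

$$o(1)+\ell^CD\,(r/v)\,L^{-(2-\kappa)}=o(1)+L^{-\delta+o(1)}<\tfrac12.$$

The strong Markov property bounds their joint probability by $2^{-b}$, which is negligible. This completes the induction.

The time between the first arrivals at $x_1N$ and $x_2N$ is therefore at least $NL\varphi\,[x_2-x_1-\eta-o(1)]$. Adding these bounds over finitely many disjoint intervals approximates $NL\int\Phi\,dx$ from below. This proves Eq. (6).

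**The exponent.** If all $\alpha_i<1+\nu$, Eq. (5) follows from Eq. (6). Otherwise it suffices to prove $\tau\ge N^{\alpha_i-o(1)}$ for each section.

Crossing a section requires $cN$ forward steps, whose rates are at most $CD$. Hence $\tau\ge N^{1+\nu\kappa-o(1)}$.

If $\mu_0<\infty$, take $\mu>\mu_0$, and choose $\gamma<0$ so close to zero that $\Lambda(\mu)>0$. Fix a small $\delta>0$. By (D1), with probability tending to one, the middle third of the section contains a trap of depth $(1-\delta)\lambda/\mu$.

For this trap use a window with $h_a=0$ and $h'=\lceil\epsilon\ell\rceil$, whose load exceeds $\gamma$ for small $\epsilon$. The chain lies above its upper frozen level because of the wall, and above its lower one by (B3). Equation (D2) gives $\tau\ge N^{\nu\kappa+(1-2\delta)/\mu}$ with probability tending to one. Letting $\delta\to0$ and $\mu\to\mu_0$ completes the proof of Eq. (5).
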